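\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\title[How much drag stops a bouncing ball?]{How Much Drag Stops a Bouncing Ball? An Exact Threshold in a Time-Dependent Billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Simulations of the billiard $R=1+\epsilon(1+a\cos t)\cos(p\theta)$ have suggested that any drag force $F=-\eta V^\delta$, $1\le\delta\le2$, suppresses Fermi acceleration. We prove that linear drag has a positive threshold. For every $p\ge3$ and an explicit range of $\epsilon$ and $a$, it equals
$\Lambda=\pi^{-1}[\artanh(\epsilon+\epsilon a)-\artanh(\epsilon-\epsilon a)]$.
All orbits are bounded for $\eta>\Lambda$, while for $\eta<\Lambda$ the fastest ones accelerate exponentially at the rate $\Lambda-\eta$. Accelerating orbits also exist at the control parameters of the original simulations. For $\delta>1$ all orbits are bounded. In the same range the largest asymptotic speed is of order $\eta^{-1/(\delta-1)}$, and we determine it up to a bounded additive error.
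\end{abstract}

\maketitle

\section{Introduction}

In 1949 Fermi \cite{Fermi} proposed that repeated encounters with moving scatterers can give a particle unlimited energy. The effect, Fermi acceleration (FA), later became a standard question about billiards with moving walls. Loskutov, Ryabov and Akinshin \cite{LRA} conjectured that chaos in the static table is enough to produce it. In 2009 Leonel and Bunimovich asked whether it survives dissipation. Their two numerical papers are revisited in \cite{Leonel24}, which is our starting point.

The first paper \cite{LB1} deals with inelastic collisions in a driven ellipse. The second \cite{LB2} deals with a drag force $F=-\eta V^\delta$ in a driven oval. There the average speed decays for $\delta=1$ and saturates at a value of order $\eta^{-1/2}$ for $\delta=2$. The authors concluded that each drag law they tested suppresses FA, with a transition at zero dissipation. Later accounts of dissipation in the oval \cite{Book,Leonel26} also rest on ensemble averages. Acceleration in spite of inelastic collisions was recently reported for a different system, a rough disk in a circle with a sliding wall \cite{Pinto}.

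Another line of work concerns individual orbits. Gelfreich and Turaev \cite{GT} showed that a particle can gain energy exponentially by alternating between two hyperbolic periodic orbits of the static table, provided that they have transverse heteroclinic connections. Gelfreich, Rom-Kedar and Turaev \cite{GRT} proved that growth in a smooth table is at most exponential. These results already suggest that linear drag competes with FA on equal terms, and we do not claim that idea. They do not give matching rates, however, and the connections are a hypothesis.

Here we obtain matching bounds for the oval of \cite{LB2}. Section 2 gives an upper bound for all orbits of any star-shaped table. Section 3 proves that the required connections exist in the oval, and that the mechanism of \cite{GT} then attains the bound. This yields the exact critical linear drag (Theorem \ref{linear}) and the sharp maximal speed for $\delta>1$ (Theorem \ref{power}). It also shows that FA occurs at $p=3$, $\epsilon=a=0.1$, $\eta=10^{-3}$, the values used in \cite{Leonel24} to illustrate its suppression. No simulation is used. The decimals below are rounded values of elementary functions.

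\section{A time-dependent star-shaped billiard}

In this section we bound the speed from above, in any dimension. The table is $\{r\omega:|\omega|=1,\ 0\le r\le R(\omega,t)\}$, where $R>0$ is of class $C^2$ and $2\pi$-periodic in $t$. Between collisions,
\begin{equation}
\dot{\vec X}=\vec V,\qquad \dot{\vec V}=-\eta V^{\delta-1}\vec V,\qquad V=|\vec V|,\quad\delta\ge1 .
\end{equation}
Let $\vec N$ be the outward unit normal. The normal velocity of the wall is $u=(\vec X\cdot\vec N)\,\partial_t\log R$, and $\vec X\cdot\vec N>0$. The reflection law is
\begin{equation}
\vec V\mapsto\vec V-(1+\gamma)q\vec N,\qquad q=\vec V\cdot\vec N-u\ge0,
\label{reflection}
\end{equation}
with restitution coefficient $\gamma\in[0,1]$. An \emph{orbit} is a solution defined for all $t\ge t_0$, with finitely many collisions in each bounded time interval.

The largest rate of radial compression and its mean are
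\begin{equation}
\lambda(t)=\max_\omega\,[-\partial_t\log R(\omega,t)],\qquad
\Lambda=\frac1{2\pi}\int_0^{2\pi}\lambda(t)\,dt .
\end{equation}
The function $\lambda$ is Lipschitz. We assume $\Lambda>0$. For $\delta>1$ put $m=\delta-1$ and
\begin{equation}
Z(t)=m\int_{-\infty}^t\exp\Big(-m\int_{t'}^t\lambda\Big)dt',\qquad U(t)=[\eta Z(t)]^{-1/m}.
\label{ZU}
\end{equation}
Then $Z$ is positive, periodic and independent of $\eta$. Since $\dot Z=m-m\lambda Z$, the function $U$ is a periodic solution of $\dot U=\lambda U-\eta U^\delta$.

\begin{theorem}\label{upper}
There is a constant $C$, depending only on $R$ and $\delta$, such that every orbit has the following properties.

(a) Let $\delta=1$. If $0\le\eta<\Lambda$, then $V=O(\exp[(\Lambda-\eta)t])$. If $\eta=\Lambda$, then $V=O(t)$. If $\eta>\Lambda$, then $\limsup_{t\to\infty}V\le C+C/(\eta-\Lambda)$.

(b) Let $\delta>1$ and $\eta>0$. Then $V$ is bounded. If $\eta\le1$, then $\limsup_{t\to\infty}(V-U)\le C$.
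\end{theorem}

\begin{proof}
Put $\vec W=\vec V+\lambda(t)\vec X$. At a collision, Eq.~(\ref{reflection}) changes $|\vec W|^2$ by
\[
-2(1+\gamma)\,q\,(u+\lambda\,\vec X\cdot\vec N)-(1-\gamma^2)q^2 .
\]
This is not positive, by the definition of $\lambda$. Between collisions, for almost every $t$,
\[
\dot{\vec W}=\lambda\vec W+(\dot\lambda-\lambda^2)\vec X-\eta V^{\delta-1}\vec V .
\]
Let $C_0=\max|\lambda|\max R$ and $Y=\max(|\vec W|-C_0,0)$. Then $Y\le V\le Y+2C_0$, and $\vec V\cdot\vec W/|\vec W|\ge Y$ whenever $Y>0$. Hence $Y$ does not increase at collisions, and between them
\begin{equation}
\dot Y\le\lambda Y-\eta Y^\delta+C_1
\label{Y}
\end{equation}
almost everywhere, with $C_1$ depending only on $R$. Part (a) follows from Gronwall's inequality, because $\int_{t'}^t(\lambda-\Lambda)$ is bounded.

For (b), let $y=\max(\log(Y/U),0)$. Where $y>0$, Eq.~(\ref{Y}) gives
\[
\dot y\le-\frac{\exp(my)-1}{Z}+\frac{C_1}{U}\le-\frac{my}{\max Z}+C\eta^{1/m}.
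\]
Thus $\limsup y\le C\eta^{1/m}$. Both claims follow from $V\le U\exp(y)+2C_0$ and $U\le C\eta^{-1/m}$.
\end{proof}

\section{A time-dependent oval billiard}

We now turn to the model of \cite{LB2,Leonel24}. Collisions are elastic, $\gamma=1$, and
\begin{equation}
R(\theta,t)=1+e(t)\cos(p\theta),\qquad e(t)=\epsilon(1+a\cos t).
\end{equation}
We write $e_\pm=\epsilon(1\pm a)$ and assume $0<e_-<e_+<1$. Points with $\cos p\theta=1$ are called \emph{tips}, and points with $\cos p\theta=-1$ are called \emph{valleys}. The compression is strongest at the tips when $\dot e<0$, and at the valleys when $\dot e>0$. Therefore
\begin{equation}
\lambda=\begin{cases}-\dot e/(1+e),&0\le t\le\pi,\\ \dot e/(1-e),&\pi\le t\le2\pi,\end{cases}
\qquad
\Lambda=\frac{\artanh e_+-\artanh e_-}{\pi}.
\label{Lambda}
\end{equation}
To attain this rate, a particle should hit only tips for half a period and only valleys for the other half. We show that this is possible, up to short transitions, when $[e_-,e_+]$ is contained in
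\begin{equation}
E_3=\Big[\frac15,\frac14\Big],\qquad E_p=\Big[\frac5{2p^2},\frac15\Big]\quad(p\ge4).
\end{equation}

\subsection{The static billiard}

Fix $e$. By symmetry, the following polygons satisfy the law of reflection.
\begin{itemize}
\item An \emph{outer} orbit visits only tips, with angular step $\pi$ for even $p$ and $\pm(\pi-\pi/p)$ for odd $p$. Its length is proportional to $1+e$.
\item An \emph{inner} orbit visits only valleys, with the same step. Its length is proportional to $1-e$.
\item For $p=3$, an \emph{axial} orbit joins a tip to the opposite valley. Its length does not depend on $e$.
\end{itemize}
An orbit is \emph{regular} if its chords lie inside the table and meet the wall transversally.

\begin{proposition}\label{connections}
(a) For $p\ge3$ and $e\in E_p$, the inner and outer orbits are regular and hyperbolic. A regular transverse heteroclinic orbit leads from an inner orbit to an outer one.

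(b) For $p=3$ and $e\in[0.1,0.11]$, the same holds with axial in place of inner. The axial orbits are regular and hyperbolic for all $e\in[0.09,0.11]$.
\end{proposition}

We prescribe the tip or valley near which each collision occurs, in the spirit of the anti-integrable limit \cite{AA}. Let $\Theta_n$, $n\in\mathbb Z$, be tips or valleys with $\Theta_{n+1}-\Theta_n=\pi-D_n$ and $D_n\in\{0,\pi/p\}$. The collision angles are $\theta_n=\Theta_n+x_n$, and we put $d_n=D_n+x_n-x_{n+1}$.

Consider a chord with $d_n=d$, $|d|<\pi$, whose ends have radii $R$ and $\tilde R$. By the law of tangents, its angle with the inward radius at the first of these ends is
\begin{equation}
\beta=\frac d2+\arctan\Big(k\tan\frac d2\Big),\qquad k=\frac{\tilde R-R}{\tilde R+R},\qquad |k|\le e .
\label{beta}
\end{equation}
Thus $|\beta-d/2|\le|k\tan(d/2)|$. Moreover $\beta$ lies between $0$ and $d/2$ if $k\le0$, and between $d/2$ and $d$ if $k\ge0$. The length $\ell$ of the chord and the distance $b$ of its line from the origin satisfy
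\begin{equation}
\ell\ge(R+\tilde R)\cos\frac d2,\qquad b=\frac{R\tilde R|\sin d|}{\ell}\le\max(R,\tilde R)\sin\frac{|d|}2 .
\label{lb}
\end{equation}

Let $R'=dR/d\theta$, $S=(R^2+R'^2)^{1/2}$ and $\nu=\arctan(R'/R)$. Denote by $\beta_n^+$ and $\beta_n^-$ the angles (\ref{beta}) at $\theta_n$ of the outgoing and incoming chords. The law of reflection is
\begin{equation}
G_n:=\beta_n^+-\beta_n^--2\nu(\theta_n)=0 .
\end{equation}
Here $\nu=-\tau_+(x_n)$ near a tip and $\nu=\tau_-(x_n)$ near a valley, where
\[
\tau_\pm(x)=\arctan\frac{pe\sin px}{1\pm e\cos px}.
\]
Both functions increase with $e$ for $0<px<\pi$. The cosine $c$ of the angle between a chord and the normal, and the curvature $\kappa$ of the wall, are given by
\begin{equation}
Sc=R\cos\beta^\pm\pm R'\sin\beta^\pm,\qquad
\chi:=S\kappa=1+\frac{p^2e\,(e+\cos p\theta)}{S^2}.
\label{chi}
\end{equation}

\begin{lemma}\label{criterion}
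Suppose that $\Theta_n$ follows one of the polygons above for $n\ll0$ and another for $n\gg0$. Let $J_n$ be compact intervals which, in each tail, are periodic in $n$ and contain $0$. Put $\sigma_n=1$ at valleys and $\sigma_n=-1$ at tips. Assume the following whenever all $x_n\in J_n$.
\begin{itemize}
\item[(A)] Every chord has $|d|<\pi$ and $b<\min_\theta R^2/S$.
\item[(B)] At each end of each chord, $\kappa\ell>2c$ if the end is near a tip; $\kappa\ell<c$ if it is near a valley and the other end is near a tip; and $\kappa<0$ if both ends are near valleys.
\item[(C)] $\sigma_nG_n\ge0$ when $x_n$ is the left end of $J_n$, and $\sigma_nG_n\le0$ when it is the right end.
\end{itemize}
Then the two polygons are regular hyperbolic orbits, joined by a regular transverse heteroclinic orbit. Regularity and hyperbolicity of a polygon require only (A) and (B) for its own chords.
\end{lemma}

Condition (B) is a form of the usual dispersing and defocusing conditions for hyperbolicity; compare \cite{Woj}.

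\begin{proof}
By (A), the point of the line of a chord nearest to the origin is inside the table. Wherever this line meets the wall, $\sin|\beta|=b/R<R/S=\cos\nu$, so $|\beta|+|\nu|<\pi/2$. Each half-line therefore crosses the wall only outwards and transversally, hence exactly once. So all chords are regular and $c>0$.

The Poincar\'e--Miranda theorem \cite{Kulpa} says that a continuous map from a box in $\mathbb R^N$ to $\mathbb R^N$ has a zero if each component has weakly opposite signs on the two corresponding faces. Set $x_n=0$ for $|n|>M$ and use (C) to solve $G_n=0$ for $|n|\le M$. A diagonal subsequence as $M\to\infty$ gives a full orbit with $x_n\in J_n$.

Let $y_n$ be the signed arclength from $\Theta_n$ to $\theta_n$. Orbits are the critical points of the formal sum of the chord lengths. Let $H$ be its tridiagonal Hessian in the variables $y_n$. One chord contributes the quadratic form
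\[
(cj+\tilde c\tilde j)^2/\ell-\kappa c\,j^2-\tilde\kappa\tilde c\,\tilde j^2 .
\]
Consider the contribution of that chord to $\sum\sigma_nj_n(Hj)_n$. Between two valleys it is at least $-\kappa cj^2-\tilde\kappa\tilde c\tilde j^2$. Between two tips it is at least $c(\kappa-2c/\ell)j^2+\tilde c(\tilde\kappa-2\tilde c/\ell)\tilde j^2$. Between a valley and a tip the cross terms cancel, leaving $c(c/\ell-\kappa)j^2+\tilde c(\tilde\kappa-\tilde c/\ell)\tilde j^2$. By (B) and compactness, these forms are uniformly positive definite. Hence $(Hj)_n=0$ for $M\le n\le N$ implies
\begin{equation}
\sum_{n=M}^Nj_n^2\le C\,(j_{M-1}^2+j_M^2+j_N^2+j_{N+1}^2).
\label{energy}
\end{equation}
A bounded solution of $Hj=0$ on $\mathbb Z$ is thus square summable, and then zero by (\ref{energy}) again.

The solutions of $Hj=0$ are the orbits of the linearized billiard map. So the monodromy of each polygon has no eigenvalue of modulus one, and as its determinant is one, the polygon is a saddle. In each tail, both $y$ and $0$ solve the orbit equations. Therefore $(\bar Hy)_n=0$ there, with $\bar H=\int_0^1H(ry)\,dr$. Inequality (\ref{energy}) holds for $\bar H$ too, so $y_n\to0$ and the orbit is heteroclinic. A common tangent of the stable and unstable manifolds would give a nonzero bounded solution of $Hj=0$. Hence the intersection is transverse.
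\end{proof}

Since $c>0$, moving the far end of a chord counterclockwise turns the chord counterclockwise. So under (A), $G_n$ decreases in $x_{n-1}$ and in $x_{n+1}$. It is then enough to check (C) at \emph{corners}: for a tip, put the neighbours at the same ends of their intervals as $x_n$; for a valley, at the opposite ends.

\begin{proof}[Proof of Proposition \ref{connections}]
Let $b_0=\sqrt8/p$ for $p\ge4$, $e\le1/5$, and $b_0=2/3$ for $p=3$, $e\le1/4$. From $R'^2=p^2[e^2-(R-1)^2]$ and $R^4\ge\frac32R^2-\frac9{16}$ we get
\[
R^4-b_0^2S^2\ge\begin{cases}9R^2-16R+7.1175,&p\ge4,\\ \frac{91}{18}R^2-8R+\frac{51}{16},&p=3.\end{cases}
\]
Both discriminants are negative. Hence $b\le b_0$ suffices for (A).

For part (a), take valleys for $n\le0$ and tips for $n\ge1$. For even $p$, let $D_0=\pi/p$ and all other $D_n=0$. For odd $p$, let $D_0=0$ and all other $D_n=\pi/p$.

\smallskip
\emph{The case $p\ge4$.} Take $J_n=[-r,r]$ with $r=\pi/(4p)$, and put $K=p^2e\ge5/2$. Then $|d|\le6r$, so $b\le3.6\,r<\sqrt8/p$. This is (A).

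On these intervals $R'^2\le Ke/2\le K/10$. Near a valley,
\[
K(|\cos p\theta|-e)\ge0.507K>1+K/10\ge S^2,
\]
so $\kappa<0$. Near a tip, $\chi\ge1+0.707K/(1.44+K/10)>2.04$ and $\ell\ge1.94\cos(3\pi/16)>1.61$. Also $1\le R\le1.2$ there, so
\[
Sc\le R+|R'|b/R\le R+0.4/R<1.54 .
\]
Thus $\chi\ell>2Sc$, and (B) holds.

At the corners for a tip, $d_n=D_n$ and $d_{n-1}=D_{n-1}$, so $\beta^\pm\in[0,2r]$. Condition (C) follows from $\tau_+(r)\ge\arctan(1.5/p)>r$. At the corners for a valley, at most one chord has $k\ne0$, and then $k=e/\sqrt2$. Since $p\tan(3\pi/(4p))$ decreases with $p$,
\[
|\beta^+-\beta^-|\le4r+\frac e{\sqrt2}\tan3r<\frac{3.52}{p}.
\]
Put $z=5/(2\sqrt2\,p)$. Then $\tan\tau_-(r)\ge z/(1-z/p)\ge z/(1-z^2/2)\ge\tan z$. So $2\tau_-(r)\ge2z>3.53/p$, and (C) holds.

\smallskip
\emph{The case $p=3$.} In both (a) and (b) take
\[
J_1=[-0.24,-0.07],\qquad J_n=[-0.07,0]\quad(n\ge2).
\]
In (a), take $J_0=[-0.24,0]$ and $J_n=[-0.07,0.07]$ for $n<0$. In (b), keep the sites $n\ge1$ and put $D_n=0$ for all $n\le0$. The even sites $n\le0$ are then valleys and the odd ones are tips. Take $J_0=[0,0.24]$ and $J_{-1}=[-0.03,0.07]$. For $n\le-2$ take $[-0.07,0.07]$ at valleys and $[-0.03,0.03]$ at tips.

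We have $|d|\le\pi/3+0.07$ between tips, $|d|\le\pi/3+0.31$ between valleys, and $|d|\le0.48$ for mixed chords. By (\ref{lb}), $b$ is at most $0.663$, $0.63$ and $0.3$, respectively. This is (A).

On all the intervals, $\cos3x\ge0.7518$ and $R'^2\le4e^2$. Near a tip, for $0.1\le e\le0.25$,
\[
\chi\ge1+\frac{9e(e+0.75)}{(1+e)^2+4e^2}\ge1.6,\qquad\ell\ge1.8,\qquad S\le1.35,
\]
so $\chi\ell>2Sc$. Near a valley,
\[
\chi\le1-\frac{9e(0.75-e)}{(1-0.75e)^2+4e^2}.
\]
In (a) this is negative, because $13.5625e^2-8.25e+1<0$ on $[0.2,0.25]$. In (b) it is less than $0.35$, while $\ell\le2.03$ and $|\beta|\le0.267$. There $R\ge0.89$ and $|R'|\le0.22$, so (\ref{chi}) gives $Sc>0.79>\chi\ell$. This is (B).

For (C), note that $|k|\le0.042$ between two tips or two valleys. On a mixed chord $|k|\le e$, with $k>0$ at the valley and $k<0$ at the tip. We also use $2\tau_+(0.07)<0.26$ for $e\le0.25$, and these lower bounds:
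\[
\begin{array}{c|ccccc}
&2\tau_+(.03)&2\tau_+(.07)&2\tau_+(.24)&2\tau_-(.07)&2\tau_-(.24)\\ \hline
e\ge0.1&.049&.113&.363&.138&.421\\
e\ge0.2&&&.662&.308&.871
\end{array}
\]
The next table lists all the corners, with the estimates given by Eq.~(\ref{beta}).
\[
\begin{array}{c|l|c|l}
\text{part}&\text{site}&(x_{n-1},x_n,x_{n+1})&\text{estimate}\\ \hline
\text{both}&n\ge3&(-.07,-.07,-.07)&G\le-.113\\
&&(0,0,0)&G=0\\
&n=2&(-.24,-.07,-.07)&G\le.524-.418-.113<0\\
&&(-.07,0,0)&G\ge.523-.489>0\\
&n=1&(0\text{ or }.24,\,-.07,\,0)&G\ge.488-.155-.26>0\\ \hline
\text{(a)}&n=1&(-.24,-.24,-.07)&G\le.459-.662<0\\
&n=0&(.07,-.24,-.07)&G\ge-.107-.679+.871>0\\
&&(-.07,0,-.24)&G\le.24-.488<0\\
&n=-1&(.07,-.07,0)&G\ge.466-.594+.308>0\\
&&(-.07,.07,-.24)&G\le.713-.453-.308<0\\
&n\le-2&\pm(-.07,.07,-.07)&\pm G\le.14-.308<0\\ \hline
\text{(b)}&n=1&(0,-.24,-.07)&G\le.459-.106-.363<0\\
&n=0&(.07,0,-.07)&G=0\\
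&&(-.03,.24,-.24)&G\le.267+.150-.421<0\\
&n=-1&(-.07,-.03,0)&G\le.02-.049<0\\
&&(.07,.07,.24)&G\ge-.085+.113>0\\
&n=-2&(.03,-.07,.07)&G\ge-.078-.056+.138>0\\
&&(-.03,.07,-.03)&G\le.112-.138<0\\
&n\le-3\text{ odd}&\pm(.07,.03,.07)&\pm G\ge-.04+.049>0\\
&n\le-4\text{ even}&\pm(-.03,.07,-.03)&\pm G\le.112-.138<0
\end{array}
\]
This is (C), and Lemma \ref{criterion} applies.

Finally, an axial chord has $b=0$, $c=1$ and $\ell=2$. For $e\in[0.09,0.11]$ we have $\kappa\ell=2(1+10e)/(1+e)^2>2$ at its tip and $\kappa\ell=2(1-10e)/(1-e)^2<1$ at its valley. The last statement of the lemma completes the proof.
\end{proof}

Let $f_e$ be the $2p$-th iterate of the static billiard map. The phase points of our periodic orbits are saddle fixed points of $f_e$. The symmetries of the table, together with the billiard map, act transitively on the points of each type, and time reversal preserves each type. So in case (a) every inner saddle has a transverse connection to some outer saddle, and every outer saddle has one to some inner saddle. In case (b) the same holds for axial and outer saddles.

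\subsection{The mapping at high speed}

A \emph{schedule} is a $2\pi$-periodic division of time into intervals, finitely many per period, each labelled by a type of orbit. We require that type to be regular and hyperbolic throughout the closed interval. At each switching time, every saddle of the old type must have a regular transverse connection to a saddle of the new type.

Let $L_*(t)$ be the length of the scheduled orbit, and put $\lambda_*=-\dot L_*/L_*$ inside each interval. Let $\Lambda_*$ be the mean of $\lambda_*$. Define $Z_*$ and $U_*$ by Eq.~(\ref{ZU}) with $\lambda_*$ in place of $\lambda$. The next statement adapts the mechanism of \cite{GT} to drag, with error terms small enough to match Theorem \ref{upper}. The symbol $\asymp$ means that the ratio stays between two positive constants.

\begin{proposition}\label{steering}
Consider a schedule with $\Lambda_*>0$.

(a) If $\delta=1$ and $0\le\eta<\Lambda_*$, there are orbits with $V(t)\asymp\exp[(\Lambda_*-\eta)t]$. Their initial conditions form a set of Hausdorff dimension at least $3$ in the four-dimensional collision space.

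(b) If $\delta>1$, then for each small $\eta>0$ there is an orbit with $|V(t)-U_*(t)|\le C$ for all $t\ge0$. The constant $C$ does not depend on $\eta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the mapping.} Describe a collision by $(z,t,s)$. Here $z=(\theta,\alpha)$ gives the position and the outgoing angle with the tangent, and $s=\log V$. Put $w=1/V$ and $g=\eta V^{\delta-1}$. We work in a region $g\le g_0$, $w\le w_0$, where $g_0$ is fixed and $w_0$ is chosen last.

Measure the velocity in units of $V$ and the elapsed time $t'$ in units of $w$. The speed $v$ then obeys $dv/dt'=-wgv^\delta$, the wall is at $R(\theta,t+wt')$, and its normal velocity is $wu$. At $w=0$ this is the static billiard. By the implicit function theorem, near a regular static chord the next collision depends smoothly on $(z,t,w,g)$. The flight lasts $w\ell+O(w^2)$ and changes $s$ by $-wg\ell+O(w^2)$. The reflection changes $s$ by $-2wuc+O(w^2)$. So the $2p$-th iterate $\Phi$ of the collision map has the form
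\begin{equation}
\begin{aligned}
\bar z&=f_{e(t)}(z)+O(w),\\
\bar t&=t+wL(z,t)+O(w^2),\\
\bar s&=s-w\,[P(z,t)+gL(z,t)]+O(w^2).
\end{aligned}
\label{map}
\end{equation}
Here $L=\sum\ell$ and $P=\sum2uc$ are sums over $2p$ static collisions. The remainders have the same bounds in $C^1$ with respect to $(z,t,s)$, since $\partial_s=-w\partial_w+(\delta-1)g\partial_g$. At a scheduled saddle, the first variation of length gives $P/L=-\lambda_*$.

\smallskip
\emph{Step 2: staying near a saddle.} Near each saddle choose affine coordinates $(\xi,\zeta)$, smooth in $e$, in which the saddle is the origin and $Df_e=\operatorname{diag}(\mu,1/\mu)$, $|\mu|>1$. Fix $\rho$ so small that on $|\xi|,|\zeta|\le2\rho$ the derivative of the nonlinear part of $f_e$ is much smaller than $1-1/|\mu|$. Call a $C^1$ graph $\xi\mapsto(\zeta,t,s)$ over $[-\rho,\rho]$ \emph{admissible} if
\[
|\zeta|\le\rho,\qquad|d\zeta/d\xi|\le1,\qquad|dt/d\xi|+|ds/d\xi|\le Aw .
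\]
The constant $A$ is chosen large, and then $w_0$ so that $Aw_0$ is small. Along such a curve $t$ and $s$ vary by $O(w)$.

By (\ref{map}), $\Phi$ stretches an admissible curve in $\xi$ by at least some $\mu_0>1$, across the whole interval $[-\rho,\rho]$. It preserves the first two inequalities. The new value of $|dt/d\xi|+|ds/d\xi|$ is at most $(A+C)w/\mu_0$, with $C$ independent of $A$. This is less than $A\bar w$ for large $A$. So the image contains an admissible curve at the same saddle.

\smallskip
\emph{Step 3: switching.} The inclination lemma \cite{PdM} states that the iterates of a curve crossing the stable manifold of a saddle transversally contain arcs that converge in $C^1$ to any given compact arc of its unstable manifold.

Freeze $e$ at a switching time. When iterated and trimmed to $|\xi|\le\rho$, the graphs with $|\zeta|\le\rho$ and $|d\zeta/d\xi|\le1$ converge in $C^1$, uniformly, to the local unstable manifold of the old saddle. A fixed iterate of that manifold crosses the stable manifold of a new saddle transversally. Hence there is one $N$ such that $f_e^N$ maps a subarc of any such graph onto a graph over $[-2\rho,2\rho]$ at the new saddle, with $|\zeta|\le\rho/2$, slope at most $1/2$, and stretching factor at least $2$. All intermediate chords stay in a compact set of regular chords.

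On an admissible curve whose times are within $O(w)$ of the switching time, the $z$-component of $\Phi^N$ is $O(w)$-close to $f_e^N$ in $C^1$. The slopes of $t$ and $s$ are estimated as in Step 2, after enlarging $A$ in terms of $N$. So the image under $\Phi^N$ contains an admissible curve at the new saddle.

Start from a curve on which $\zeta,t,s$ are constant. Repeat Step 2 until the time at $\xi=0$ passes the next switching time, apply Step 3, and continue. As long as $w\le w_0$ and $g\le g_0$, this selects nested compact subarcs of the initial curve.

\smallskip
\emph{Step 4: the speed.} Follow any selected point for at most one period. By (\ref{map}), $|\bar s-s|\le C(\bar t-t)$. So $w$ changes by a bounded factor, and $\sum w_n\le C$. Near a saddle,
\[
(|\bar\xi|-|\bar\zeta|)-(|\xi|-|\zeta|)\ge C^{-1}(|\xi|+|\zeta|)-Cw .
\]
Summation gives $\sum(|\xi_n|+|\zeta_n|)\le C$ over each stay. Apart from a bounded number of iterates near the switching times,
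\[
\bar s-s=\big[\lambda_*(t)-g+O(|\xi|+|\zeta|)\big](\bar t-t)+O(w^2).
\]
Each exceptional iterate contributes $O(w)$. Therefore, for $0\le t-t'\le2\pi$,
\begin{equation}
\log\frac{V(t)}{V(t')}=\int_{t'}^t\big(\lambda_*-\eta V^{\delta-1}\big)+O\Big(\frac1{V(t')}\Big).
\label{average}
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Let $\delta=1$, so that $g=\eta$, and take a large initial speed. By (\ref{average}), $\log V$ gains at least $\pi(\Lambda_*-\eta)$ in every period. Thus $w\le w_0$ persists and the construction never stops. The nested arcs have a common point. Along its orbit the errors in (\ref{average}) are summable, so $V\asymp\exp[(\Lambda_*-\eta)t]$. The initial values $(\zeta,t,s)$ may be chosen freely in an open set. The accelerating points project onto that set, which proves the bound on the dimension.

Let $\delta>1$, put $y=\log(V/U_*)$, and start with $y(0)=0$. While $|y|\le1$, the quantity $g=\exp(my)/Z_*$ is bounded and $w\le C\eta^{1/m}$. Equation (\ref{average}) becomes
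\[
y(t)=y(t')-\int_{t'}^t\frac{\exp(my)-1}{Z_*}+O(\eta^{1/m}).
\]
Without the remainder, $|y|$ would decrease monotonically, by at least a fixed factor $\vartheta<1$ per period. Gronwall's inequality thus gives $|y(t)|\le|y(t')|+C\eta^{1/m}$ during the period, and $|y(t'+2\pi)|\le\vartheta|y(t')|+C\eta^{1/m}$. For small $\eta$, induction shows that $|y|\le C\eta^{1/m}$ at all times. So the construction never stops, and the common point of the arcs has $|V-U_*|\le C$.
\end{proof}

\subsection{Results for linear drag, $F=-\eta V$}

We can now locate the threshold.

\begin{theorem}\label{linear}
Let $\delta=1$.

(a) Let $p\ge3$ and $[e_-,e_+]\subset E_p$. The critical drag is
\[
\Lambda=\frac1\pi\Big\{\artanh[\epsilon(1+a)]-\artanh[\epsilon(1-a)]\Big\}.
\]
For $\eta>\Lambda$ every orbit is bounded. For $0\le\eta<\Lambda$ every orbit has $V=O(\exp[(\Lambda-\eta)t])$, and $V\asymp\exp[(\Lambda-\eta)t]$ on a set of initial conditions of Hausdorff dimension at least $3$.

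(b) Let $p=3$ and $\epsilon=a=0.1$. For $0\le\eta\le0.00144$, and in particular for $\eta=10^{-3}$, the speed grows exponentially on a set of initial conditions of Hausdorff dimension at least $3$. For $\eta\ge0.00644$ every orbit is bounded.
\end{theorem}

\begin{proof}
The upper bounds are Theorem \ref{upper}(a) and Eq.~(\ref{Lambda}). In case (b), $\Lambda=0.00643\ldots$

For (a), schedule the outer orbit on $[0,\pi]$ and the inner orbit on $[\pi,2\pi]$. Proposition \ref{connections}(a) shows that this is a schedule. The lengths are proportional to $1+e$ and $1-e$, so $\lambda_*=\lambda$. Now apply Proposition \ref{steering}(a).

For (b), schedule the outer orbit on $[0,\pi/2]$, where $e$ falls from $0.11$ to $0.1$, and the axial orbit on $[\pi/2,2\pi]$. This is a schedule by Proposition \ref{connections}(b). The axial length is constant, so
\[
\Lambda_*=\frac1{2\pi}\log\frac{1.11}{1.10}>0.00144 ,
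\]
and Proposition \ref{steering}(a) applies again.
\end{proof}

For example, part (a) covers $\epsilon=a=0.1$ for every $p\ge6$, with critical drag $0.00643\ldots$ At $\eta=0$ it also gives the exact maximal rate of FA in the conservative oval.

\subsection{Results for superlinear drag, $F=-\eta V^\delta$}

For $\delta>1$ every orbit is bounded, and the question is how large the speed can remain. Define
\[
V_{\max}(\eta)=\sup_{\text{orbits}}\ \limsup_{t\to\infty}V(t).
\]

\begin{theorem}\label{power}
Let $\delta>1$. If $p\ge3$ and $[e_-,e_+]\subset E_p$, then
\begin{equation}
V_{\max}(\eta)=\big(\eta\min_tZ(t)\big)^{-1/(\delta-1)}+O(1)\qquad\text{as }\eta\to0,
\label{Vmax}
\end{equation}
with $Z$ given by Eqs.~(\ref{ZU}) and (\ref{Lambda}). If $p=3$ and $\epsilon=a=0.1$, then $V_{\max}\asymp\eta^{-1/(\delta-1)}$ as $\eta\to0$.
\end{theorem}

\begin{proof}
Theorem \ref{upper}(b) gives $V_{\max}\le\max U+C$. Proposition \ref{steering}(b), applied to the two schedules above, gives $V_{\max}\ge\max U_*-C$. For the first schedule $U_*=U$. For the second, $U_*$ and $U$ are both of order $\eta^{-1/(\delta-1)}$.
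\end{proof}

For quadratic drag, therefore, some orbits keep a speed of order $\eta^{-1}$ forever. This is the square of the order of the ensemble plateau reported in \cite{LB2,Leonel24}.

\section{A discussion of the phase transition}

In \cite{Leonel24} the passage from bounded to unbounded energy is described as a continuous transition at $\eta=0$. Its order parameter is the inverse of the average saturation speed. We now compare this with the transition for the fastest orbits, assuming $p\ge3$ and $[e_-,e_+]\subset E_p$.

For linear drag, the natural quantity is the largest growth rate. Theorems \ref{upper} and \ref{linear} give
\[
\sup_{\text{orbits}}\ \limsup_{t\to\infty}\frac{\log(1+V(t))}{t}=\max(\Lambda-\eta,0).
\]
The transition is continuous, with exponent one, and it takes place at a positive drag.

For $\delta>1$ the critical point is $\eta=0$. By Eq.~(\ref{Vmax}), the order parameter $1/V_{\max}$ vanishes there with exponent $1/(\delta-1)$. Its right derivative at $\eta=0$, which plays the role of a susceptibility, is zero for $1<\delta<2$, equals $\min Z$ for $\delta=2$, and is infinite for $\delta>2$.

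These statements do not contradict the simulated averages. Our fast orbits start at a large speed, which we have not estimated, and we do not claim that they have positive measure. What fails is the inference from a decaying average to the absence of unbounded orbits. We leave open whether orbits are bounded at $\eta=\Lambda$, where growth is at most linear, and the exact threshold outside the ranges $E_p$, where $\Lambda$ remains an upper bound.

\section{Conclusions}

In every smooth star-shaped table with $\Lambda>0$, superlinear drag bounds all orbits, and so does linear drag stronger than $\Lambda$. In the driven oval, for an explicit range of parameters, these bounds are attained by orbits that alternate between the tips and the valleys of the wall. This fixes the critical linear drag, the maximal rate of acceleration below it, and the maximal speed under superlinear drag. Fermi acceleration survives weak linear drag, including the drag used in the original simulations.

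\end{document}
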